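\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\id{{\rm id}}
\def\qed{\hfill$\Box$\vspace{.1in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Entire right factors of\\ periodic meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All entire functions $g$ are determined for which $f\circ g$ is periodic for some non-constant meromorphic function $f$ in the plane. No growth restriction is imposed on $f$ or $g$.
\end{abstract}

\section{Introduction}

Let $f$ be meromorphic in the plane and let $g$ be entire, both being non-constant. The problem of deciding when $f\circ g$ can be periodic goes back to A. and C. R\'enyi \cite{RR}, who treated entire $f$ and $g$ when one of the two is a polynomial. If $f$ is entire and $g$ is a polynomial then $g$ has degree at most $2$. Allowing $f$ to have poles changes the answer, as Fuchs and Gross showed.

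\begin{thm}[\cite{FG}]\label{thmFG}
Let $f$ be a non-constant meromorphic function in the plane and let $g$ be a polynomial of degree $d\geq1$. If $f\circ g$ is periodic then $d\in\{1,2,3,4,6\}$.
\end{thm}

The related equation $f_1\circ g_1=f_2\circ g_2$, with the $g_j$ polynomials, was solved by Lysenko \cite{Lys}. For transcendental $g$ the known results restrict $f$. Gross \cite{Gr1,Gr2} proved that $g$ must itself be periodic if $f$ has lower order $\lambda<1/2$ and a value of deficiency greater than $1-\cos\pi\lambda$. The recent preprint \cite{WVG} covers the case where $f$ is entire and periodic. The question for general entire $f$ appears among Eremenko's unsolved problems \cite{Er}, where an unpublished and lost proof by Gleizer for real entire $f$ and $g$ is also reported. The following theorem solves the problem for arbitrary meromorphic $f$.

\begin{thm}\label{thm1}
Let $f$ be a non-constant meromorphic function in the plane, let $g$ be a non-constant entire function, and suppose that $f\circ g$ has period $\omega\neq0$. Then either $g$ has period $m\omega$ for some $m\in\N$, or $g$ has one of the forms
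\begin{eqnarray}
g(z)&=&A\,(z+p(z))^d+B,\qquad d\in\{1,2,3,4,6\},\label{pow}\\
g(z)&=&A\cos(cz+p(z))+B,\qquad c\omega\notin\R .\label{cos}
\end{eqnarray}
Here $A,B,c\in\C$ with $A\neq0$, and $p$ is an entire function, possibly constant, with $p(z+\omega)=p(z)$.
\end{thm}

Every function (\ref{pow}) or (\ref{cos}) occurs. To see this, let $A=1$ and $B=0$. For $d=1,2,3,4,6$ respectively, define $f$ by taking $f(w^d)$ to be
$$
e^{2\pi iw/\omega},\quad \cos(2\pi w/\omega),\quad \wp'(w),\quad \wp(w)^2,\quad \wp(w)^3 .
$$
Here $\omega$ is a period of the Weierstrass function $\wp$, whose lattice is square for $d=4$ and hexagonal for $d=3,6$. For (\ref{cos}) define $f$ by $f(\cos w)=\wp(w)$, where $\wp$ has periods $2\pi$ and $c\omega$. The family (\ref{cos}) has no counterpart in Theorem \ref{thmFG}.

If (\ref{pow}) holds with $d\geq3$ then $f(Aw^d+B)$ is elliptic, and if (\ref{cos}) holds then so is $f(A\cos w+B)$. Hence these cases require $f$ to have poles, and Theorem \ref{thm1} contains the answer to the question in \cite{Er}.

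Since $f$ may take every value, its maximum modulus is not available to compare the translates $g(z+n)$. The proof uses instead the local maps $S$ with $f\circ S=f$. The Wiman--Valiron method produces many such maps close to the identity, while the periodicity of $f\circ g$ limits how close they can be. The resulting commutation relations lead to a common right factor of all the translates.

\section{Preliminaries}

Write $D(a,r)$ for the open disc of centre $a$ and radius $r$, and $\C^*=\C\setminus\{0\}$. A \emph{symmetry} of a non-constant meromorphic function $\Phi$ will mean a holomorphic function $S$ on some domain with $\Phi\circ S=\Phi$.

\begin{lem}\label{sym}
Let $S$ be a symmetry of $\Phi$.\\
(i) If $S(w)=w$ then $S'(w)$ is a root of unity. In particular, if $u$ and $v$ are holomorphic, $\Phi\circ u=\Phi\circ v$, $u(z)=v(z)$ and $u'(z)\neq0$, then $|v'(z)|=|u'(z)|$.\\
(ii) If $w$ and $S(w)$ lie in an open disc on which $\Phi$ is injective, then $S=\id$.
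\end{lem}
\textit{Proof.} For (i), compare the leading terms of $\Phi\circ S$ and $\Phi$ at $w$. Part (ii) follows from the identity theorem.
\qed

\begin{lem}\label{PJ}
Let $K\geq1$ and $0<\delta\leq1/4$. Let $q$ be holomorphic on $|z|\leq r$, with $q(0)=1$ and $|q|\leq e^K$, and let $z_1,\ldots,z_J$ be its zeros in $|z|<(1-\delta)r$. Then $J=O(K/\delta)$ and, for $|z|\leq(1-2\delta)r$,
$$
q(z)=e^{h(z)}\prod_{j=1}^J\left(1-\frac z{z_j}\right),\qquad |h|+r|h'|+r^2|h''|=O(K\delta^{-5}),
$$
the implied constants being absolute.
\end{lem}
\textit{Proof.} Jensen's formula bounds $J$. Each factor of the product has modulus at least $\delta$ on $|z|=r$, so that $\re h\leq K+J\log(1/\delta)$. Take $h(0)=0$ and apply the Borel--Carath\'eodory and Cauchy inequalities.
\qed

A family $\mathcal G$ of holomorphic functions on a Riemann surface $Y$ will be called \emph{reduced} if the identity is the only holomorphic map $\sigma$, from a subdomain of $Y$ into $Y$, such that $G\circ\sigma=G$ for all $G\in\mathcal G$.

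\begin{lem}[\cite{ER}]\label{quot}
Let $\mathcal G$ be a family of non-constant entire functions. Then there is a holomorphic surjection $H:\C\to Y$, where $Y=\C$ or $Y=\C^*$, such that $\mathcal G=\{G\circ H:G\in\mathcal G^*\}$ for a reduced family $\mathcal G^*$ on $Y$. Moreover, $H(z)=H(w)$ if and only if $(z,w)$ is a non-isolated point of the set on which $G(z)=G(w)$ for all $G\in\mathcal G$.
\end{lem}

This is the construction of Eremenko and Rubel, based on Grauert's theorem on analytic equivalence relations. The quotient $Y$ is non-compact because the members of $\mathcal G$ descend to it. The family $\mathcal G^*$ is reduced because, for $\sigma$ as above, the set where $H(w)=\sigma(H(z))$ has no isolated points.

The next two lemmas adapt devices from the theory of discrete groups. The first uses the sequence of conjugates familiar from \cite{Jor,Shi}. The second uses iterated commutators, in the manner of Zassenhaus (see \cite{Gh} for holomorphic maps). In both, $\Phi$ is non-constant and meromorphic in the plane, all data may depend on a large parameter, and the estimates are uniform as that parameter tends to infinity.

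\begin{lem}\label{hole}
Let $K$ be large and assume the following.\\
(a) $\Phi$ has a symmetry $W(y)=y+\varepsilon(1+o(1))$ on $D(0,100)$, where $\varepsilon\neq0$ and $\varepsilon=o(1/K)$.\\
(b) $\Phi$ is injective on $D(y_0,e^{-K})$, for some $y_0$ with $1\leq|y_0|\leq2$.\\
(c) $V$ is holomorphic on $|\xi|<20$, with $\Phi(V(\xi))=\Phi(e^\xi)$ and $V(\xi)=(\beta+o(1))e^\xi$, where $1/3\leq|\beta|\leq3$.\\
Then $V(\xi)=\phi(e^\xi)$ for $|\re\xi|<2$, where $\phi$ is holomorphic on $D(0,e^2)$.
\end{lem}
\textit{Proof.} Let $\Omega_s=\{|\re\xi|<2+s,\ |\im\xi|<10+s\}$ for $0\leq s\leq1$. Regard functions on $\Omega_s$ as multi-valued functions of $y=e^\xi$. When composed with maps close to the identity, they are to be continued along short line segments. Define symmetries of $\Phi$ by
\begin{equation}\label{conj}
W_0=V,\qquad W_j\circ W_{j+1}=W\circ W_j ,
\end{equation}
with $W_{j+1}$ close to the identity. Then $W_1(y)=y+(\varepsilon/\beta)(1+o(1))$ on $\Omega_1$.

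Suppose that $j\geq1$ and that $E=W_j-W$ satisfies $|E|\leq d\leq5|\varepsilon|$ on $\Omega_s$. Put $\delta=1/(2K)$. Cauchy's estimate gives $E'=O(Kd)$ on $\Omega_{s-\delta/2}$, and $W'=1+O(\varepsilon)$. By Rouch\'e's theorem $W_{j+1}(y)=y+O(\varepsilon)$ is defined on $\Omega_{s-\delta}$, and there
\begin{eqnarray*}
W(W_{j+1}(y))-W(W(y))&=&W(W_j(y))-W(W(y))-E(W_{j+1}(y))\\
&=&E(y)-E(W_{j+1}(y))+O(\varepsilon d)=o(d).
\end{eqnarray*}
Thus $W_{j+1}-W=o(d)$. For $J=\lceil K\rceil$ this yields $W_J-W=o(e^{-K})$ on $\Omega_0$. Hence $W_J=W$, by (b) and Lemma \ref{sym}(ii).

It will be shown by downward induction that each $W_j$ is single-valued and extends to $D(0,e^2)$. Assume that this is true of $P=W_{j+1}$. The maximum principle gives $P(y)=y+\kappa(1+o(1))$ on $D(0,e^2)$, where $\kappa$ is $\varepsilon$ or $\varepsilon/\beta$. Let $\theta=\kappa/|\kappa|$ and $k=\lfloor4/|\kappa|\rfloor$. For $|y|<2$ and $0\leq l\leq k$, the iterates of $P^{-1}$ satisfy $P^{-l}(y)=y-l\kappa+o(1)$. In particular $P^{-k}$ maps $D(0,2)$ into $D(-4\theta,2.1)$, on which a branch of $W_j$ may be fixed.

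This branch has modulus less than $25$, and the iterate $W^k$ moves points by less than $13$. Hence $W^k\circ W_j\circ P^{-k}$ is holomorphic on $D(0,2)$. For $y$ near $3i\theta/2$ all the points $P^{-l}(y)$ lie in $1<|y|<e^2$, and so this function agrees near $3i\theta/2$ with a branch of $W_j$, by (\ref{conj}). The identity theorem completes the induction.
\qed

\begin{lem}\label{close}
Let $\ell$ be large. Let $\Phi$ have period $2\pi i$ and be injective on a disc of radius $2e^{-2\ell}$ with centre in $D(0,2\ell)$. If $V$ is a symmetry of $\Phi$ on $D(0,\ell^8)$ with $V(\xi)=\xi+O(\ell^6)$, then $V(\xi+2\pi i)=V(\xi)+2\pi i$.
\end{lem}
\textit{Proof.} Let $T(\xi)=\xi+2\pi i$, $V_0=V$ and $V_{j+1}=V_j^{-1}T^{-1}V_jT$, the products denoting composition. By Cauchy's estimate, $V_1-\id=O(\ell^{-2})$ on $D(0,\ell^8/2)$. Each further step halves $\sup|V_j-\id|$, at the cost of reducing the radius by an absolute constant. Hence Lemma \ref{sym}(ii) gives $V_j=\id$ for some $j=O(\ell)$.

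Assume that $V_1\neq\id$. Let $Z$ be the last $V_j$ which is not the identity and let $B$ be its predecessor. Then, on $D(0,\ell^8/3)$,
\begin{equation}\label{BZ}
Z(\xi+2\pi i)=Z(\xi)+2\pi i,\qquad B(\xi+2\pi i)=B(Z(\xi))+2\pi i .
\end{equation}
Write $\approx$ for equality up to $O(\exp(-c\ell^8))$ on $D(0,c\ell^8)$, for some fixed $c>0$. Suppose that $\psi=O(\ell^8)$ is holomorphic and $\psi(\xi+a)\approx\psi(\xi)$, where $1\leq|a|\leq7$. Taylor's formula and Cauchy's estimate show that $\mu(r)=\max_{|\xi|\leq r}|\psi'(\xi)|$ satisfies $\mu(r)\leq\mu(r+C)/2+O(\exp(-c\ell^8))$, with $C$ absolute. Iterating this gives $\psi\approx\psi(0)$.

Applying this to $Z-\id$ yields $Z(\xi)\approx\xi+\varepsilon$, where $\varepsilon=o(1)$. Here $|\varepsilon|\geq e^{-2\ell}$, since $Z\neq\id$. Let $a=2\pi i-\varepsilon$ and $\lambda=2\pi i/a$. By (\ref{BZ}), the same observation applies to $B(\xi)-\lambda\xi$, so that $B(\xi)\approx\lambda\xi+B(0)$.

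Now set $Z_0=Z$ and $Z_{j+1}=Z_j^{-1}B^{-1}Z_jB$. Each step reduces the radius by $O(\ell^6)$ and multiplies the error by a bounded factor. Therefore
$$
Z_j(\xi)\approx\xi+\varepsilon_j,\qquad\varepsilon_j=\varepsilon\left(\frac{-\varepsilon}{2\pi i}\right)^j,\qquad 0\leq j\leq3\ell .
$$
The first $j$ with $|\varepsilon_j|<e^{-2\ell}$ has $|\varepsilon_j|\geq e^{-5\ell}$. For this $j$ the symmetry $Z_j$ is not the identity, which contradicts Lemma \ref{sym}(ii).
\qed

\section{Intermediate steps for Theorem \ref{thm1}}

For the rest of the paper let $F=f\circ g$ be as in Theorem \ref{thm1}, with $\omega=1$, and assume that $g$ has no period in $\N$. After a translation it may be assumed that $g(0)\neq0$ and that $F$ is holomorphic and injective on $D(0,\rho_0)$, where $0<\rho_0\leq1$. For $n\in\Z$ write
$$
g_n(z)=g(z+n),\qquad a_n=g(n),\qquad s_n=\max_{|z|\leq1}|g_n(z)-a_n| .
$$
The $g_n$ are distinct, and $f\circ g_n=F$. From now on $c$ and $C$ denote positive constants, not necessarily the same at each occurrence, except in references to (\ref{cos}).

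\begin{lem}\label{basic}
(i) The function $f$ is injective on $D(a_n,cs_n)$.\\
(ii) For each $r>0$ there exists $C(r)$ with $|g_n(z)-a_n|\leq C(r)s_n$ for $|z|\leq r$ and all $n$.\\
(iii) $a_n\to\infty$ as $n\to\pm\infty$, and $s_n\leq C|a_n|$ for large $|n|$.
\end{lem}
\textit{Proof.} Each $g_n$ is injective on $D(0,\rho_0)$, and $f$ is injective on the image. By Koebe's theorem this image contains $D(a_n,\rho_0|g'(n)|/4)$. On $D(0,r+1)$ the function $F$ is $k$-valent for some $k=k(r)$, and hence so is $g_n$. Cartwright's theorem \cite[Chapter 2]{HayM} bounds a $k$-valent function on a smaller disc by a constant times the largest of its first $k+1$ Taylor coefficients. For $g_n-a_n$ these coefficients are $O(|g'(n)|)$, by univalence near $0$. Since $|g'(n)|\leq s_n$, this proves (i) and (ii).

If $a_n=a_k$ then $g_n=g_k$, by (i). Thus the $a_n$ are distinct solutions of $f(w)=F(0)$, and so tend to infinity. Also $a_0\notin D(a_n,cs_n)$ for $n\neq0$, which gives (iii).
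\qed

The next lemma is essentially Theorem \ref{thmFG}; a short proof is included.

\begin{lem}\label{poly}
If $g$ is a polynomial then $g(z)=A(z-z_0)^d+B$ with $d\in\{1,2,3,4,6\}$.
\end{lem}
\textit{Proof.} Let $g$ have degree $d\geq2$ and let $\eta=e^{2\pi i/d}$. Near infinity there is a function $\sigma(z)=\eta z+b+O(1/z)$ with $g\circ\sigma=g$. Then $S(z)=\sigma^{-1}(\sigma(z)+1)$ is a symmetry of $F$, and $S(z+n)-n\to z+1/\eta$ as $n\to\infty$. Hence $F$ has period $1/\eta$, and Lemma \ref{sym}(ii) gives $S(z)=z+1/\eta$. Thus $\sigma(z)-\eta z-b$ is periodic and so vanishes. This gives the form of $g$. The periods of $F$ form a discrete group invariant under multiplication by $\eta$, which restricts $d$ as stated.
\qed

\begin{lem}\label{slow}
If $g$ is transcendental then, for every $A>0$, $\log M(r,g)>(\log r)^A$ for all large $r$.
\end{lem}
\textit{Proof.} Suppose that this fails for some $A>1$ and a sequence $r\to\infty$. Then $g$ has lower order $0$, and so infinitely many zeros. By Lemma \ref{PJ},
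$$
\frac{g'(z)}{g(z)}=\sum_{j=1}^J\frac1{z-z_j}+O\left(\frac{(\log r)^A}r\right)\quad\hbox{for }|z|\leq r/2,\qquad J=O((\log r)^A).
$$
Let $n(s)$ count the $z_j$ in $|z|\leq s$, and put $\Lambda=\log r$ and $\varepsilon=\Lambda^{-1/2}$. Choose $\rho$ to maximise $n(s)s^{-\varepsilon}$ over $s\geq r^{1/8}$. Then $\rho\leq r^{1/4}$ and $d=n(\rho)\to\infty$. Moreover, $n(s)\leq d(s/\rho)^\varepsilon$ for $s\geq\rho$. With $R=\Lambda\rho$ it follows that
$$
\frac{zg'(z)}{g(z)}=d(1+o(1))+z{\sum}'\frac1{z-z_j}\qquad\hbox{for }R/4\leq|z|\leq4R ,
$$
where $\sum'$ is over the $O(\varepsilon d\log\Lambda)$ zeros with $\rho<|z_j|\leq\Lambda^2\rho$.

Cartan's lemma \cite[Chapter I]{Lev} provides discs, the sum of whose radii is at most $2\varepsilon^{1/2}R$, outside which
$\sum'|z-z_j|^{-1}=O(\varepsilon^{1/2}d(\log\Lambda)^2/R)=o(d/R)$.
This estimate persists within distance $100R/d$ of any point outside the discs, and at all such points $zg'/g\sim d$. Choose a circle $|z|=x\in[R,2R]$, and a segment $R/2\leq|z|\leq3R$, $\arg z=\theta\in[\rho_0/8,\rho_0/4]$, both avoiding the discs.

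On the circle $\log|g|$ varies by $o(d)$. Hence the segment contains a point $z'\sim xe^{i\theta}$ with $|g(z')|=|g(x)|$. Since $\log g$ is asymptotically linear near $x$ and $z'$, there is a holomorphic map $\sigma:D(x,R/d)\to D(z',100R/d)$ with $g\circ\sigma=g$ and $\sigma'=e^{i\theta}+o(1)$. Here $R/d\to\infty$. Thus
$$
\sigma^{-1}(\sigma(z)+1)-1=z+e^{-i\theta}-1+o(1)
$$
is a symmetry of $F$ near the integer closest to $x$. It moves that integer by a non-zero amount less than $\rho_0$, contradicting Lemma \ref{sym}(ii).
\qed

Call $g$ \emph{reduced} if the family $\{g_n:n\in\Z\}$ is reduced.

\begin{lem}\label{red}
Either $g$ satisfies (\ref{cos}), or $g(z)=G(z+p(z))$, where $p$ and $G$ are entire, $p$ and $f\circ G$ have period $1$, and $G$ is reduced and has no period in $\N$.
\end{lem}
\textit{Proof.} Apply Lemma \ref{quot} to the $g_n$, and write $g=G\circ H$. The relation $H(z)=H(w)$ is invariant under integer translations. Hence $H(z+1)=\Gamma(H(z))$ for an automorphism $\Gamma$ of $Y$. It has infinite order and is a symmetry of $f\circ G$, and the functions $G\circ\Gamma^n$ form a reduced family. If $Y=\C$ then $\Gamma$ is a translation, by Lemma \ref{sym}(i), and rescaling $H$ gives the second conclusion.

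If $Y=\C^*$ then $\Gamma(w)=\lambda w$. Here $|\lambda|\neq1$, since $f\circ G$ is non-constant. Lemma \ref{basic} applies to a translate of $G(\lambda^z)$. It shows that $G(\lambda^nw)=O(C^{|n|})$ on compact subsets of $\C^*$, and that $G$ is unbounded near both $0$ and $\infty$. Thus $G$ is a Laurent polynomial with poles at $0$ and $\infty$.

Let the pole at $\infty$ have order $k$, let $\eta=e^{2\pi i/k}$, and take $\sigma(w)=\eta w+O(1)$ near $\infty$ with $G\circ\sigma=G$. The symmetries $\lambda^{-n}\sigma(\lambda^nw)$ of $f\circ G$ tend to $\eta w$ as $\lambda^n\to\infty$. By Lemma \ref{sym}(ii) they eventually equal $\eta w$. Hence $G(\lambda^n\eta w)=G(\lambda^nw)$ for all $n$, and so $k=1$. Similarly the pole at $0$ is simple. Since $H(z)=\exp(i(cz+p(z)))$ with $e^{ic}=\lambda$ and $p$ of period $1$, this gives (\ref{cos}).
\qed

In view of Lemmas \ref{poly} and \ref{red}, it suffices to obtain a contradiction from the following hypothesis, which will be in force from now on:
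\begin{equation}\label{hyp}
g\hbox{ is reduced and transcendental.}
\end{equation}

\section{Proof of Theorem \ref{thm1} when $f$ is periodic}\label{secper}

No assumption on $f$ is made until the last paragraph of this section. For large $t$ let $N(t)$ be the least $n\geq0$ with $|a_n|\geq e^t$. By Lemma \ref{basic}, $|a_n|+s_n=O(e^t)$ for $0\leq n\leq N(t)$. Put
$$
B_t(x)=\log\max\{|g_n(z)-a_n|:\ 0\leq n\leq N(t),\ |z|\leq e^x\}.
$$
This function is non-decreasing in $t$ and convex in $x$. Its slope, meaning its right derivative, is at least $1$ by Schwarz' lemma. Define $x(t)$ by $B_t(x(t))=2t$. Lemmas \ref{basic}(ii) and \ref{slow} give
\begin{equation}\label{xt}
x(t)\to\infty,\qquad x(t)=t^{o(1)} .
\end{equation}
Since $x(2^j)\to\infty$ and $\sum j^{-2}<\infty$, there exist arbitrarily large $t$ with
\begin{equation}\label{reg}
x(2t)-x(t)\geq(\log t)^{-2}.
\end{equation}
Henceforth $t\to\infty$ through values satisfying (\ref{reg}), all estimates are uniform in the other variables, and $\gamma=1/1000$. If $t\leq\tau\leq2t$ then $B_\tau(x(t))\geq2t$ and $B_\tau(x(2t))\leq4t$. Hence, wherever $B_\tau<2t$, the slope of $B_\tau$ lies in $[1,2t(\log t)^2]$.

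Let $L=L(t)\to\infty$. Call $b\leq2t-5L$ \emph{good} for $(\tau,L)$ if, on the interval where $|B_\tau-b|<5L$, the slope of $B_\tau$ varies by a factor at most $1+1/(L\log t)$. The bound for the slope shows that
\begin{equation}\label{bad}
\begin{array}{c}\hbox{among numbers $b\leq2t-5L$ spaced at least $10L$ apart,}\\ \hbox{only $O(L(\log t)^2)$ fail to be good.}\end{array}
\end{equation}
The next lemma is a version, for a family of functions, of the Wiman--Valiron--Macintyre approximation \cite{HayW}.

\begin{lem}\label{WV}
Let $b>B_\tau(0)$ be good for $(\tau,L)$. Let $B_\tau(x_0)=b$ and let $\nu$ be the slope at $x_0$. Choose $m\in[0,N(\tau)]$ and $z_0$, with $|z_0|=e^{x_0}$, such that $R_0=g_m(z_0)-a_m$ has modulus $e^b$. Write
$$
z(\zeta)=z_0e^{\zeta/\nu},\qquad g_n(z(\zeta))=a_n+R_0e^\zeta q_n(\zeta).
$$
Then $\nu\geq(b-B_\tau(0))/x(t)$, and $B_\tau(x_0+y/\nu)=b+y+o(1)$ for $|y|\leq4L$. For $|\zeta|\leq2L$ and $0\leq n\leq N(\tau)$,
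$$
q_m(\zeta)=1+o(1),\qquad|q_n(\zeta)|\leq1+o(1),\qquad q_n(\zeta)=q_n(0)+O(|\zeta|/L).
$$
\end{lem}
\textit{Proof.} The first assertion follows from convexity and $0<x_0\leq x(t)$, and the second from the definition of goodness. Hence $|q_n|\leq1+o(1)$ for $|\zeta|\leq4L$. Since $q_m(0)=1$, the Schwarz--Pick lemma gives the rest.
\qed

\begin{lem}\label{thick}
If $t$ is large then $B_\tau(0)>\tau-t^\gamma$ for every $\tau\in[t,2t]$.
\end{lem}
\textit{Proof.} Assume that $B_\tau(0)\leq\tau-t^\gamma$. Take $L=t^{\gamma/3}$. By (\ref{bad}) there is a good $b\in[\tau-t^\gamma/2,\tau-t^\gamma/4]$. Apply Lemma \ref{WV} and put $R=e^b$. Then $\nu\to\infty$ by (\ref{xt}), and
\begin{equation}\label{steps}
|a_{n+1}-a_n|\leq R\exp(-t^\gamma/2)\qquad\hbox{for }0\leq n\leq N(\tau).
\end{equation}
At least one of $a_0$ and $a_{N(\tau)}$ lies outside $D(a_m,100R)$. Hence there is a block $\mathcal N\subseteq[0,N(\tau)]$ of consecutive integers for which the $a_n$ lie in the annulus $R\leq|w-a_m|\leq100R$ and cross it.

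\emph{Step 1: all the $g_n$ with $n\in\mathcal N$ are large near $z_0$.} Let $n\in\mathcal N$ and $\alpha_n=q_n(0)$. For $|\zeta|\leq20$,
$$
\frac{g_m(z(\zeta))-g_n(z(\zeta))}{R_0}=(1-\alpha_n)e^\zeta-\frac{a_n-a_m}{R_0}+o(1).
$$
If $|\alpha_n|\leq1/2$ then this has a zero in $|\zeta|<10$, by Rouch\'e's theorem. At that zero $g_n'/g_m'=\alpha_n+o(1)$, contrary to Lemma \ref{sym}(i). Therefore $1/2<|\alpha_n|\leq1+o(1)$, and
\begin{equation}\label{form}
g_n(z(\zeta))=a_n+\alpha_nR_0e^\zeta(1+o(1))\qquad\hbox{for }|\zeta|\leq(\log t)^2,\ n\in\mathcal N.
\end{equation}
The convex function $\log M(e^x,g_n-a_n)$ is at least $b-1$ at $x_0$ and at most $b+2$ at $x_0+1/\nu$. Thus $\log s_n\geq b-1-3\nu x_0\geq b-t^{1+o(1)}$. With $K=t^2$, Lemma \ref{basic}(i) now shows that
\begin{equation}\label{inj}
f\hbox{ is injective on }D(a_n,Re^{-K})\hbox{ for }n\in\mathcal N.
\end{equation}

\emph{Step 2: a symmetry close to a small translation.} Choose $a^*$ among the $a_n$, $n\in\mathcal N$, with $|a^*-a_m|\sim90R$. By (\ref{steps}), at least $c\exp(t^\gamma/2)$ indices $n\in\mathcal N$ have $|a_n-a_m|\leq2R$. For each of them (\ref{form}) gives a holomorphic map $\zeta_n:D(a^*,8R)\to D(0,10)$ with $g_n(z(\zeta_n(w)))=w$.

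Let $\eta=\exp(-t^{\gamma/3})$. Rounding the first $O(\log(1/\eta))$ Taylor coefficients divides the $\zeta_n$ into $\exp(O(t^{2\gamma/3}))$ classes, within each of which they differ by at most $\eta$ on $|w-a^*|\leq4R$. Some class therefore contains $\zeta_{n_1}$ and $\zeta_{n_2}$ with $n_1\neq n_2$. Then
$$
W(w)=g_{n_2}(z(\zeta_{n_1}(w)))=w+O(R\eta),\qquad|w-a^*|\leq4R,
$$
is a symmetry of $f$. It is not the identity, because $g_{n_1}\neq g_{n_2}$. Hence $|W(a^*)-a^*|\geq Re^{-K}$, by (\ref{inj}).

Apply Lemma \ref{PJ}, with $\delta=1/4$, to $q=(W-\id)/(W(a^*)-a^*)$ on $|w-a^*|\leq4R$. There are $O(K)$ zeros, and so some circle of centre $a^*$ and radius in $[R/2,R]$ has distance at least $cR/K$ from all of them. Within distance $cR/(2K)$ of this circle, $q'/q=O(K^2/R)$. By (\ref{steps}) some $a_n$ with $n\in\mathcal N$ lies within $R\exp(-t^\gamma/2)$ of the circle. Fix this $n$, noting that $n\pm1\in\mathcal N$. Set
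$$
\rho=R/K^3,\qquad w=a_n+\rho y,\qquad\Phi(y)=f(w).
$$
In the coordinate $y$, the map $W$ satisfies hypothesis (a) of Lemma \ref{hole}, with $\varepsilon=O(K^3\eta)$. Hypothesis (b) follows from (\ref{steps}) and (\ref{inj}).

\emph{Step 3: a common right factor.} By (\ref{form}) there is a holomorphic function
$$
\zeta(\xi)=\xi+\log\frac\rho{\alpha_nR_0}+o(1),\qquad|\xi|<20,
$$
such that $Z(\xi)=z(\zeta(\xi))$ satisfies $g_n(Z(\xi))=a_n+\rho e^\xi$. The functions $(g_{n\pm1}(Z(\xi))-a_n)/\rho$ satisfy hypothesis (c), with $\beta=\alpha_{n\pm1}/\alpha_n$. Lemma \ref{hole} thus gives $\phi_\pm$, holomorphic on $\Delta=D(a_n,e^2\rho)$, with $g_{n\pm1}\circ Z=\phi_\pm\circ g_n\circ Z$. By the maximum principle, $\phi_\pm$ map $D(a_n,2\rho)$ into $\Delta$.

Let $U$ be the disc $|z|<|z_0|(\rho/R)^{1/\nu}$. Lemma \ref{WV} gives $g_n(U)\subseteq D(a_n,2\rho)$. It also shows, with Lemma \ref{basic}(ii), that $U\supseteq D(0,2)$. Furthermore, $Z(\xi)\in U$ when $\re\xi<-1$. Hence $g_{n\pm1}=\phi_\pm\circ g_n$ on $U$.

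It will now be shown that for each $j\in\Z$ there is a holomorphic function $\Psi_j$ on $\Delta$ with $g_{n+j}=\Psi_j\circ g_n$ on $U$. This is clear for $j=0$. If it holds for $j$ then, for $z$ near $0$,
$$
g_{n+j\pm1}(z)=\Psi_j(g_n(z\pm1))=\Psi_j(\phi_\pm(g_n(z))).
$$
The outer terms therefore agree on $U$, the function $\Psi_j\circ\phi_\pm$ being holomorphic on $D(a_n,2\rho)$. It follows that $g_{n+j\pm1}(Z(\xi))$ has period $2\pi i$ for $\re\xi<-1$, and hence wherever it is defined. This function continues $\Psi_j\circ\phi_\pm$ to all of $\Delta$, and the induction is complete.

In particular, the local map $\sigma$ taking $Z(\xi)$ to $Z(\xi+2\pi i)$ satisfies $g_j\circ\sigma=g_j$ for every $j\in\Z$. But $\sigma(z)/z=\exp((2\pi i+o(1))/\nu)\neq1$, since $\nu\to\infty$. This contradicts (\ref{hyp}).
\qed

If $f$ is periodic then the $s_n$ are bounded, by Lemma \ref{basic}(i), and so is $B_\tau(0)$. This contradicts Lemma \ref{thick}. Since Lemma \ref{red} leaves $f$ unchanged, Theorem \ref{thm1} is proved for periodic $f$.
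\qed

\section{Proof of Theorem \ref{thm1} in the general case}

Retain hypothesis (\ref{hyp}) and the notation of Section \ref{secper}. The case already proved gives the following.

\begin{lem}\label{plane}
For any $n,k\in\Z$, the surface $Y$ given by Lemma \ref{quot} for the family $\{g_n,g_k\}$ is $\C$.
\end{lem}
\textit{Proof.} Otherwise $g_n=u(e^h)$, where $h$ is entire and $u$ is holomorphic on $\C^*$. Then $F=f^*\circ h$, where $f^*(w)=f(u(e^w))$ is meromorphic in the plane and periodic. Since $h$ has no period in $\N$, Section \ref{secper} shows that $h$ has the form (\ref{pow}) or (\ref{cos}). By Lemma \ref{basic}(i), applied to $f^*$ and $h$, the numbers $h'(j)$, $j\in\Z$, are non-zero and bounded. This leaves only (\ref{pow}) with $d=1$. Thus $g_{n+j}=u(e^{h+jA})$ for all $j$, and any local solution $\sigma$ of $h\circ\sigma=h+2\pi i$ contradicts (\ref{hyp}).
\qed

For large $n$ write
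$$
t_n=\log|a_n|,\qquad\delta_n(x)=\log M(e^x,g_n/a_n),\qquad x_1=x(t)+\frac1{2(\log t)^2}.
$$

\begin{lem}\label{many}
There is a set $\mathcal J$ of at least $ct$ integers, each of the form $n=N(\tau)$ for some $\tau\leq2t$, such that
\begin{equation}\label{drift}
1.1t\leq t_n\leq1.5t,\qquad t^{40\gamma}\leq\delta_n(x_1)\leq\delta_n(x(2t))\leq3t .
\end{equation}
\end{lem}
\textit{Proof.} Take $L=t^{100\gamma}$. By (\ref{bad}), the interval $[1.2t,1.4t]$ contains at least $ct/L$ numbers $b$ which are good for $(t,L)$ and spaced at least $10L$ apart. For each such $b$ take all $n=N(\tau)$ with $|\tau-b|\leq L/20$. Since $t_n=\tau+O(1)$, there are at least $cL$ of these, and $|t_n-b|\leq L/10$. The upper bound in (\ref{drift}) follows from $B_{2t}(x(2t))=4t$.

Suppose that one of these $n$ has $\delta_n(x_1)<t^{40\gamma}$. Apply Lemma \ref{WV} to $B_t$ and $b$. Then $\nu=t^{1+o(1)}$ and, because $a_m=O(e^t)$,
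\begin{equation}\label{gm}
g_m(z(\zeta))=R_0e^\zeta(1+o(1))\qquad\hbox{for }|\zeta|\leq2L .
\end{equation}
These points $z(\zeta)$ lie in $|z|\leq e^{x(t)}$. Apply Lemma \ref{PJ} to $g_n/a_n$, with $r=e^{x_1}$ and $\delta=c(\log t)^{-2}$. The number of zeros $z_j$, and the bounds for $h$ and $rh'$, are at most $K_1=t^{40\gamma+o(1)}$.

Choose a circle $|\zeta|=\varrho\in[L/2,L]$ at distance at least $cL/K_1$ from all solutions of $z(\zeta)=z_j$. Within distance $10$ of this circle, each factor $1-z(\zeta)/z_j$ has modulus at least $t^{-2}$ and logarithmic derivative $O(K_1/L)$. Hence there
$$
\log|g_n(z(\zeta))|=t_n+O(K_1\log t)=t_n+o(L),\qquad\frac d{d\zeta}\log g_n(z(\zeta))=O(K_1^2/L)=o(1).
$$
By (\ref{gm}), $\log|g_m/g_n|$ takes both signs on the circle, and so vanishes at some point $\zeta_1$ of it. Rouch\'e's theorem then gives a point in $|\zeta-\zeta_1|<10$ at which $g_m=g_n$ and $g_n'/g_m'=o(1)$. This contradicts Lemma \ref{sym}(i).
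\qed

Let $Q$ be the rectangle $-C_0\leq\re s\leq x(2t)$, $0\leq\im s\leq2\pi$. Here the constant $C_0$ is chosen, using Lemma \ref{basic}(iii) and Schwarz' lemma, so that $\delta_n(-C_0)\leq1$ for all large $n$. By (\ref{xt}), $Q$ has area $t^{o(1)}$. Put $\lambda_n(s)=e^sg_n'(e^s)/g_n(e^s)$.

\begin{lem}\label{sets}
For each $n\in\mathcal J$ there is a set $E_n\subseteq Q$, of area at least $t^{-o(1)}$, such that every $s\in E_n$ has the following properties.\\
(i) $|g_n|\leq|g_n(e^s)|$ on the segment $[0,e^s]$, and $1.1t\leq\log|g_n(e^s)|\leq1.8t$.\\
(ii) $1\leq|\lambda_n(s)|\leq t^2$, and $g_n(e^{s+\xi/\lambda_n(s)})=g_n(e^s)e^\xi(1+o(1))$ for $|\xi|\leq t^{10\gamma}$.
\end{lem}
\textit{Proof.} Denote by $P$ quantities of size $t^{o(1)}$, independent of $n$ and not always the same. Divide $[x_1,x_1+(\log t)^{-2}/2]$ into $\lceil2\log t\rceil$ equal parts. By (\ref{reg}) and (\ref{drift}), one part $[X',X]$ has
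$$
\delta_n(X)\leq2d,\qquad d=\delta_n(X')\in[t^{40\gamma},3t].
$$
Let $X''=(X'+X)/2$ and $u(s)=\log|g_n(e^s)/a_n|$. The Poisson kernel for the circle $|z|=e^{X''}$, at points of modulus $e^{X'}$, is at most $P$. Hence $u(X''+i\theta)\geq d/2$ for all $\theta$ in a set $\Theta\subseteq[0,2\pi]$ of measure at least $1/P$.

Let $E$ consist of those $s=x+i\theta$ with $\theta\in\Theta$ and $x\leq X''$ for which
$$
2\leq u(s)\leq d/10,\qquad u(s)=\max_{x'\leq x}u(x'+i\theta).
$$
Then $E\subseteq Q$, and (i) holds on $E$. For each $\theta\in\Theta$, the function $u$ maps the corresponding horizontal section of $E$ onto $[2,d/10]$. Therefore
\begin{equation}\label{L1}
\iint_E|\lambda_n|\geq d/P .
\end{equation}

Apply Lemma \ref{PJ} to $g_n/a_n$ with $r=e^X$ and $\delta=c(X-X')$. There are at most $dP$ zeros $e^{s_j}$. With distances taken modulo $2\pi i$, it follows for $\re s\leq(X''+X)/2$ that
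\begin{equation}\label{lam}
|\lambda_n(s)|\leq dP+C\sum|s-s_j|^{-1},\qquad|\lambda_n'(s)|\leq dP+C\sum|s-s_j|^{-2}.
\end{equation}
In particular $\lambda_n$ has norm at most $dP$ in $L^{3/2}(E)$. Hence, for a suitable $P_1=t^{o(1)}$, the points where $|\lambda_n|<d/P_1$ or $|\lambda_n|>dP_1$ contribute at most half of the lower bound in (\ref{L1}). Thus $d/P_1\leq|\lambda_n|\leq dP_1$ on a subset of $E$ of area at least $1/P$.

From this subset delete the points within $d^{-0.6}$ of some $s_j$; these have area at most $d^{-0.2}P$. Over the remainder, $\sum|s-s_j|^{-2}$ has integral at most $dP$. So deleting also the points where this sum exceeds $d^{1.2}$ removes a further area at most $d^{-0.2}P$. What is left is a set $E_n$ of area at least $1/P$.

If $s\in E_n$ then (\ref{lam}) gives $\lambda_n'=O(d^{1.2})$ on $D(s,d^{-0.7})$. On this disc $\log g_n(e^{s'})$ therefore differs by $o(1)$ from its linear Taylor polynomial at $s$. Since $|\lambda_n(s)|d^{-0.7}\geq d^{0.3}/P_1\geq t^{10\gamma}$, this proves (ii).
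\qed

To complete the proof of Theorem \ref{thm1}, put $\ell=t^\gamma$. By Lemmas \ref{many} and \ref{sets}, some $s\in Q$ lies in at least $t^{1-o(1)}$ of the sets $E_n$. Classify these $n$ according to $\log\lambda_n(s)$, to within $\ell^{-2}$, and according to $\log|g_n(e^s)|$, to within $\ell^5$. There are $O(t\ell^{-1}\log t)$ classes. Hence there exist distinct $n,k\in\mathcal J$ with $s\in E_n\cap E_k$ and
\begin{equation}\label{pair}
\lambda_k(s)/\lambda_n(s)=1+O(\ell^{-2}),\qquad\big|\log|g_k(e^s)/g_n(e^s)|\big|\leq\ell^5 .
\end{equation}

Let $w_0=g_n(e^s)$ and $\Phi(\xi)=f(w_0e^\xi)$. By Lemma \ref{sets}(ii) and (\ref{pair}), there are holomorphic functions $Z$ and $V$ on $D(0,\ell^8)$ with $Z(0)=e^s$ and
$$
g_n(Z(\xi))=w_0e^\xi,\qquad g_k(Z(\xi))=w_0e^{V(\xi)},\qquad V(\xi)=\xi+O(\ell^6).
$$
Then $V$ is a symmetry of $\Phi$.

Lemma \ref{thick}, with $\tau=\log|w_0|$, gives an index $j$ with $e^{-\ell}|w_0|\leq s_j\leq C|a_j|\leq C^2|w_0|$. By Lemma \ref{basic}(i), $\Phi$ is then injective on a disc of radius $ce^{-\ell}$ with centre in $D(0,2\ell)$. Lemma \ref{close} now shows that $V(\xi)-\xi$ has period $2\pi i$. Its Fourier expansion yields a constant $\alpha$, with $\log|\alpha|=O(\ell^6)$, such that
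\begin{equation}\label{Vaff}
e^{V(\xi)}=\alpha e^\xi\left(1+O(\exp(-\ell^8/3))\right)\qquad\hbox{for }|\re\xi|\leq\ell^7 .
\end{equation}

By Lemma \ref{plane}, $g_n=u\circ H$ and $g_k=v\circ H$, where $u$, $v$ and $H$ are entire and $\{u,v\}$ is reduced. Both $u(H(Z(\xi)))$ and $v(H(Z(\xi)))$ have period $2\pi i$, and hence so does $H(Z(\xi))$. Thus $H\circ Z$ maps a segment of length $2\pi$ on $\re\xi=\ell^7$ onto a Jordan curve, which $u$ maps bijectively onto the circle $|w|=R=|w_0|\exp(\ell^7)$. By the argument principle, $u$ maps the interior of this curve conformally onto $D(0,R)$.

Let $\phi=v\circ u^{-1}$ on $D(0,R)$. This is a symmetry of $f$, and $g_k=\phi\circ g_n$ near $e^s$. By Lemma \ref{sets}(i), this identity continues along the segment $[0,e^s]$, so that
\begin{equation}\label{func}
g(x+k-n)=\phi(g(x))\qquad\hbox{for $x$ near $n$.}
\end{equation}
Moreover, (\ref{Vaff}) and the maximum principle give
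$$
|\phi(w)-\alpha w|\leq\eta R\quad\hbox{for }|w|<R,\qquad\eta=\exp(-\ell^8/4).
$$

If $|\alpha-1|>\eta^{1/2}$ then $\phi$ has a fixpoint in $D(0,R/2)$, by Rouch\'e's theorem, with multiplier $\alpha+O(\eta)$. In all cases, therefore, Lemma \ref{sym}(i) gives $|\alpha|=1+O(\eta^{1/2})$. By Dirichlet's theorem there is a positive integer $q\leq e^{3\ell}$ with $\alpha^q=1+O(e^{-3\ell})$. The iterates of $\phi$ satisfy
$$
\phi^j(w)=\alpha^jw+O(j\eta R)\qquad\hbox{for }|w|\leq R/2,\ 1\leq j\leq q .
$$
Hence $\phi^q$ induces a symmetry of $\Phi$ which is within $O(e^{-3\ell})$ of the identity on $D(0,2\ell)$. By Lemma \ref{sym}(ii), $\phi^q=\id$. Consequently all iterates of $\phi$ map $D(0,R/2)$ into $D(0,R)$.

Finally, let $I$ be the real interval with endpoints $n$ and $k$. Since $n$ and $k$ are both of the form $N(\tau)$, Lemma \ref{basic}, Lemma \ref{sets}(i) and (\ref{pair}) give
$$
\max_I|g|\leq C\max\{|a_n|,|a_k|\}\leq C|w_0|\exp(\ell^5)<R/2 .
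$$
Thus (\ref{func}) continues along $I$ and then, inductively, along each interval $I+j(k-n)$, $j\in\N$. It follows that
$$
g(x+j(k-n))=\phi^j(g(x))\in D(0,R)\qquad\hbox{for all }x\in I,\ j\in\N .
$$
This contradicts Lemma \ref{basic}(iii). Hence (\ref{hyp}) is impossible, and Theorem \ref{thm1} is proved.
\qed

\end{document}
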